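\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\G{\mathbb G}
\def\Ch{\widehat{\mathbb C}}
\def\Re{\operatorname{Re}}

\title[$\C$-convexity of the symmetrized bidisc]
{A direct proof that the symmetrized bidisc is $\C$-convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Every slice of the symmetrized bidisc by a complex
line is a rational image of the intersection of two discs, and its
complement in the Riemann sphere is a rational image of one disc.
This leads to an elementary proof of the theorem of Nikolov, Pflug
and Zwonek on the $\C$-convexity of symmetrized polydiscs.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it slice} of a domain in $\C^n$ we mean a non-empty
intersection of it with a complex affine line. Domains whose slices
are all contractible are known as $\C$-convex (cf. \cite{APS,Hor}).
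Convex domains are of this kind, and Znamenski\u{i} asked whether, up
to biholomorphism, they are the only bounded examples (Problem 4 in
\cite{Zna}). They are not: the symmetrized bidisc $\G_2$ is not
biholomorphic to a convex domain (see \cite{Cos,Edi}), while Nikolov,
Pflug and Zwonek \cite{NPZ} proved that it is $\C$-convex.

The proofs of the latter fact known to us follow one of two routes.

(a) {\it Supporting hyperplanes.} The proof in \cite{NPZ} rests on
Theorem 2.5.2 in \cite{APS}, which reduces the problem to showing that
the lines through a given boundary point that miss $\G_2$ form a
non-empty connected set. This set is then analysed at the smooth and
at the non-smooth boundary points. Zwonek \cite{Zwo} applied the same
criterion to the tetrablock and to a family of domains increasing to
$\G_2$.

(b) {\it Exhaustion.} Pflug and Zwonek \cite{PZ} exhausted $\G_2$ by
strongly linearly convex domains. Recently Edigarian \cite{Edi2} did
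so for the hexablock, which has $\G_2$ as a linear section. Here one
verifies a Hessian inequality and then invokes the theorem that strong
linear convexity implies $\C$-convexity.

Both routes give further information about $\G_2$, but both need a
general theorem to pass from the boundary to the slices. The purpose
of this note is to check the definition directly. We use neither the
boundary of $\G_2$ nor any theorem in several complex variables.

\section{Background and results}

Two notions of convexity will occur (cf. \cite{APS,Hor}). A domain
$D\subset\C^n$ is

\begin{itemize}
\item {\it $\C$-convex} if each of its slices is connected and simply
connected (equivalently, contractible);

\item {\it linearly convex} if each point outside $D$ lies on a
complex affine hyperplane that misses $D$.
\end{itemize}

Write $\D$ for the open unit disc and $\Ch$ for the Riemann sphere.
The {\it symmetrized $n$-disc} is $\G_n:=\pi_n(\D^n)$, where the
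$k$-th component of $\pi_n:\C^n\to\C^n$ is the $k$-th elementary
symmetric polynomial. For $z\in\C^n$ put
$$P_z(\zeta):=\zeta^n-z_1\zeta^{n-1}+\dots+(-1)^nz_n.$$
By Vieta's formulas,
\begin{equation}\label{zeros}
z\in\G_n\iff\text{all zeros of $P_z$ lie in $\D$}.
\end{equation}
The set $\G_n$ is bounded and connected by its definition, and it is
open because the zeros of $P_z$ depend continuously on $z$.

We shall prove the main result of \cite{NPZ}.

\begin{theorem}[Nikolov--Pflug--Zwonek]
{\rm (i)} The domain $\G_2$ is $\C$-convex.

{\rm (ii)} For every $n\ge3$, the domain $\G_n$ is linearly convex but
fails to be $\C$-convex.
\end{theorem}

Apart from basic properties of M\"obius maps, the only result we quote
is the following textbook fact (Theorem 13.11 in \cite{Rud}):

\smallskip
{\it $(\ast)$ If $\Omega\subset\C$ is a domain and
$\Ch\setminus\Omega$ is connected, then $\Omega$ is homeomorphic to
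$\D$.}
\smallskip

\noindent{\bf Remarks.} (i) The proof of Theorem 1 (i) combines two
old ideas. To study the zeros of a pencil of polynomials $P-\lambda Q$
through the map $P/Q$ is the principle of Neimark's $D$-decomposition
in control theory (cf. \cite{GPT}). That the zeros in a pencil of
quadratics without a common zero are paired by a M\"obius involution
is classical projective geometry, going back to Desargues. We have not
seen these ideas applied to the $\C$-convexity of $\G_2$.\vskip1mm

\noindent(ii) For Theorem 1 (ii) we claim no new idea. The hyperplanes
and the use of $\sum\mu_j^2$ are taken from \cite{NPZ}; a different
choice of the two points shortens the computation.

\section{Proofs}

\noindent{\it Proof of Theorem 1 {\rm (i)}.} Fix $a\in\G_2$ and
$v\in\C^2\setminus\{0\}$, and consider the non-empty open set
$$\Omega:=\{\lambda\in\C:a+\lambda v\in\G_2\}.$$
By $(\ast)$, it suffices to show that $\Ch\setminus\Omega$ and
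$\Omega$ are connected.

We have $P_{a+\lambda v}(\zeta)=P_a(\zeta)-\lambda(v_1\zeta-v_2)$. Let
$$R(\zeta):=\frac{P_a(\zeta)}{v_1\zeta-v_2}.$$
This is a rational map of $\Ch$ onto $\Ch$ of degree one or two, and
$R(\infty)=\infty$. If $\zeta\in\C\setminus\D$, then
$P_a(\zeta)\ne0$, so $P_{a+\lambda v}(\zeta)=0$ exactly when
$R(\zeta)=\lambda$. Hence \eqref{zeros} gives
\begin{equation}\label{out}
\Ch\setminus\Omega=R(\Ch\setminus\D),
\end{equation}
which is a connected set.

Since $\deg R\le2$, there is a M\"obius map $\sigma$ such that the
fibre of $R$ through any $\zeta\in\Ch$ is $\{\zeta,\sigma(\zeta)\}$.
Indeed, if $v_1=0$, take $\sigma(\zeta)=a_1-\zeta$. Otherwise, with
$b:=v_2/v_1$ and $c:=P_a(b)$, we have
$$v_1R(\zeta)=P_a'(b)+(\zeta-b)+\frac{c}{\zeta-b};$$
take $\sigma(\zeta)=b+c/(\zeta-b)$ if $c\ne0$, and
$\sigma(\zeta)=\zeta$ if $c=0$.

By \eqref{out}, a point belongs to $\Omega$ exactly when its whole
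fibre lies in $\D$. Therefore
\begin{equation}\label{in}
\Omega=R\bigl(\D\cap\sigma^{-1}(\D)\bigr).
\end{equation}
It remains to note that the intersection of two open round discs in
$\Ch$ is connected. If their boundary circles meet, a M\"obius map
sending a common point to $\infty$ turns the discs into half-planes,
whose intersection is convex. If the circles are disjoint, a M\"obius
map makes them concentric, and the intersection is then empty, a round
disc or an annulus. So $\Omega$ is connected by \eqref{in}.\qed

\

\noindent{\it Proof of Theorem 1 {\rm (ii)}.} If $z\notin\G_n$, then
$P_z$ has a zero $\zeta_0\notin\D$. The set
$\{w\in\C^n:P_w(\zeta_0)=0\}$ is an affine hyperplane, since the
coefficient of $w_n$ is $\pm1$. It contains $z$, and it misses $\G_n$
by \eqref{zeros}. This proves the linear convexity.

Now put $t:=1/\sqrt{n-1}$. As $n\ge3$, we have $t<1$, so the two
points
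$$\pi_n(t,\dots,t)=(nt,n/2,\dots),\qquad
\pi_n(-t,\dots,-t)=(-nt,n/2,\dots)$$
lie in $\G_n$. On the complex line $L$ joining them, $z_2=n/2$. Thus,
if $z=\pi_n(\mu)\in L$ with $\mu\in\D^n$, then
$$|z_1^2-n|=|z_1^2-2z_2|=|\mu_1^2+\dots+\mu_n^2|<n,$$
which rules out $z_1\in i\mathbb R$. So on $\G_n\cap L$ the function
$\Re z_1$ takes the values $\pm nt$ and never vanishes. Hence this
slice is disconnected.\qed

\end{document}
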